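\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\whp}{\textbf{whp}}

\title{The law of the longest increasing path in a random subgraph of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}
\begin{abstract}
Let $Q^d_p$ be the random subgraph of the $d$-dimensional hypercube with edge probability $p$, and let $\ell$ be the maximum length of a path in $Q^d_p$ along which the number of ones grows at every step. Anastos, Diskin, Elboim and Krivelevich showed that $\ell$ undergoes a phase transition at $p=\frac ed$, and asked what happens at the critical point.

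We determine the asymptotic distribution of $\ell$ for every $p=p(d)$. When $p=\frac\alpha d$ for a constant $\alpha<e$, the length is $\delta d$ plus a discretised Gumbel fluctuation of constant order, where $(\alpha/e)^{\delta}(2/(1-\delta))^{1-\delta}=1$. For every fixed $m\ge0$, paths of length $d-m$ first appear in a window of width $\Theta(d^{-2})$ around $p=\frac ed\big(1-(m+\frac12)\frac{\log d}{d}\big)$, and their number there has a mixed Poisson limit. At $p=\frac ed$ the supercritical law on $\{d-2,d-1,d\}$ already holds. The variance of $\ell$ is bounded by an absolute constant, for all $d$ and $p$.
\end{abstract}

\section{Introduction}
\subsection{Background and main result}
The \textit{hypercube} $Q^d$ has vertex set $\{0,1\}^d$, with an edge between any two vectors at Hamming distance one. Keeping every edge with probability $p$, independently of the others, produces the \textit{random subgraph} $Q^d_p$. Its two best-known thresholds are $p=\frac12$, for connectivity \cite{B77}, and $p=\frac1d$, for the appearance of a giant component \cite{AKS82,BKL92}. For $p=\frac\alpha d$ with $\alpha>1$, the giant component \whp\footnote{With probability tending to one as $d\to\infty$.} covers a $(\zeta_\alpha+o(1))$-fraction of the vertices. Here $\zeta_\alpha$, the positive root of
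\[
\zeta=1-e^{-\alpha\zeta},
\]
is the probability that a Galton--Watson tree with offspring law $\Po(\alpha)$ is infinite.

A third threshold concerns \textit{increasing paths}, in which every step turns a zero into a one. Write $\ell(Q^d_p)$ for the maximum number of edges in an increasing path of $Q^d_p$. Anastos, Diskin, Elboim and Krivelevich proved the following.

\begin{known}[{\cite[Theorem 1]{ADEK24}}]\label{th: known}
Let $p=\frac\alpha d$, where $\alpha>0$ is a constant. If $\alpha<e$, then \whp\ $\ell(Q^d_p)\le\delta d$ for some constant $\delta<1$. If $\alpha>e$, then $\ell(Q^d_p)$ equals $d$, $d-1$ and $d-2$ with probabilities tending to $\zeta_\alpha^2$, $2\zeta_\alpha(1-\zeta_\alpha)$ and $(1-\zeta_\alpha)^2$, respectively.
\end{known}

Below the threshold this gives only an upper bound, and the case $\alpha=e$ is posed in \cite{ADEK24} as an open question. We determine the distribution of $\ell(Q^d_p)$ for all $p$. The answer involves three quantities. The first is the expected number of increasing paths of length $k$,
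\[
\mu_k\coloneqq 2^{d-k}\frac{d!}{(d-k)!}\,p^k .
\]
The second accounts for the fact that these paths come in clusters. For $0<r\le\frac12$, let $q_n$ be the probability that generation $n$ of a $\Po(r)$ Galton--Watson tree is non-empty, so that $q_0=1$ and $q_{n+1}=1-e^{-rq_n}$. Put
\[
K(r)\coloneqq\lim_{n\to\infty}\frac{q_n}{r^n},\qquad \theta(r)\coloneqq(1-r)K(r)^2 .
\]
We set $\theta(0)=1$, and $\theta(r)=\theta(\frac12)$ for $r>\frac12$ (the latter is a convention which does not affect the results). The third accounts for the randomness near the bottom and the top of the cube. Let $Z_n$ be the size of generation $n$ of a $\Po(e)$ Galton--Watson tree, let $W,W'$ be independent copies of $\lim_n Z_n/e^n$, and put
\[
\Lambda_0\coloneqq WW',\qquad \Lambda_m\coloneqq1-2^{1-m}+2^{-m}(W+W')\quad\text{for }m\ge1 .
\]

\begin{theorem}\label{th: main}
The following hold as $d\to\infty$.
\begin{enumerate}[(a)]
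\item\label{below} Uniformly over $0<p\le\frac ed$ and $1\le k\le d$, with $m\coloneqq d-k$,
\[
\Prob\big(\ell(Q^d_p)\ge k\big)=(1+o(1))\Big(1-\E\exp\big(-\theta(pm/2)\,\mu_k\,\Lambda_m\big)\Big).
\]
\item\label{above} Uniformly over $\frac ed\le p\le1$, the length $\ell(Q^d_p)$ equals $d$, $d-1$ and $d-2$ with probabilities $\zeta_{pd}^2+o(1)$, $2\zeta_{pd}(1-\zeta_{pd})+o(1)$ and $(1-\zeta_{pd})^2+o(1)$, respectively.
\end{enumerate}
\end{theorem}

Part \ref{above} includes $p=\frac ed$, and so answers the question of \cite{ADEK24}. The error in part \ref{below} is multiplicative, so the formula gives the whole upper tail, however small the probability. We also show that the fluctuations are bounded throughout. Let $k^*$ be the largest $k\in\{0,\dots,d\}$ with $\mu_k\ge1$.

\begin{theorem}\label{th: concentration}
There are absolute constants $C,c>0$ such that, for all $d\ge1$, $0<p\le1$ and $t\ge0$,
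\[
\Prob\big(|\ell(Q^d_p)-k^*|>t\big)\le Ce^{-ct}.
\]
In particular, $\E\,\ell(Q^d_p)=k^*+O(1)$ and $\operatorname{Var}\ell(Q^d_p)=O(1)$.
\end{theorem}

In the two most natural regimes, these results read as follows.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[(a)]
\item\label{subcritical} Let $p=\frac\alpha d$, where $0<\alpha<e$ is a constant. Let $\delta$ be the unique solution in $(0,1)$ of
\[
\Big(\frac\alpha e\Big)^{\delta}\Big(\frac2{1-\delta}\Big)^{1-\delta}=1,
\]
and let $\rho\coloneqq\alpha(1-\delta)/2$. Then $\rho<\frac12$, $\E\,\ell(Q^d_p)=\delta d+O(1)$, and uniformly over integers $k$,
\[
\Prob\big(\ell(Q^d_p)<k\big)=\exp\Big(-\frac{\theta(\rho)}{\sqrt{1-\delta}}\,\rho^{\,k-\delta d}\Big)+o(1).
\]
\item\label{window} Fix an integer $m\ge0$ and $t\in\mathbb R$, and let
\[
p=\frac ed\Big(1-\frac{(m+\frac12)\log d-t}{d}\Big),\qquad \lambda\coloneqq\frac{\sqrt{2\pi}}{m!}\Big(\frac2e\Big)^me^t .
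\]
Then $\Prob\big(\ell(Q^d_p)\ge d-m\big)\to1-\E e^{-\lambda\Lambda_m}$. If $m\ge1$, then \whp\ $\ell(Q^d_p)\in\{d-m-1,d-m\}$.
\end{enumerate}
\end{corollary}

We now describe the closest earlier work. The existence of a path of length exactly $d$ was studied by Fill and Pemantle \cite[Theorem 3.2]{FP93}. They showed that for $p=\frac\alpha d$ its probability tends to $0$ if $\alpha<e$ and to $\zeta_\alpha^2$ if $\alpha\ge e$. Thus the first of the three probabilities at the critical point is due to them. Pinsky \cite{P13} studied the number of such paths. The first-moment bound behind the constant $\delta$ is computed in \cite{ADEK24}, and Corollary \ref{cor}\ref{subcritical} shows that it is sharp up to an additive constant. We do not reprove the case of a constant $\alpha>e$: part \ref{above} of Theorem \ref{th: main} is deduced from part \ref{below} and Theorem \ref{th: known}.

Limit laws involving two independent factors, one from each end of the cube, are known for paths between two antipodal vertices in other models. These are accessibility percolation (Berestycki, Brunet and Shi \cite{BBS16}), oriented first-passage percolation (Kistler, Schertzer and Schmidt \cite{KSS20}) and the temporal hypercube (Eide, G\"osgens and Pra\l at \cite{EGP25}). In Section \ref{s: mixed} we use the idea, going back to \cite{FP93}, of conditioning on the extreme layers, and combine it with the Chen--Stein method as in \cite{KSS20,EGP25}.

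Section \ref{s: outline} sketches the argument. Section \ref{s: prelim} contains the tools, including the main combinatorial estimate. Theorem \ref{th: concentration} is proved in Section \ref{s: concentration}, and Theorem \ref{th: main} and Corollary \ref{cor} are proved in Section \ref{s: main}.

\subsection{Proof outline}\label{s: outline}
Everything rests on one estimate, Lemma \ref{l: overlap}, which is valid for all $k$ and all $p$ with $\mu_k\le d$. Suppose that an increasing path $\gamma$ of length $k$ is present, and consider the other paths of length $k$ that share an edge with it. Such a path may differ from $\gamma$ near its two ends, or it may leave $\gamma$ and return later. We bound the expected numbers of both kinds through a single log-convex sequence. The conclusion is that essentially only changes near the ends matter, unless $m=d-k$ is bounded and $\gamma$ reaches the bottom or the top of the cube. Together with Janson's inequality, this gives Theorem \ref{th: concentration}.

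When $m\to\infty$, a typical path of length $k$ starts about $m/2$ layers above the bottom and ends about $m/2$ layers below the top. Near its ends, the random graph looks like a family of subcritical $\Po(pm/2)$ trees attached to the path. We plant a random path, which size-biases the number of paths (as in \cite{P13}), and show that the cluster it creates is asymptotically independent of the paths already present. This gives a differential equation for the generating function of the number of paths, and hence a compound Poisson limit. The argument is a generating-function form of Stein's method for compound Poisson laws \cite{BCL92}. The factor $\theta$ arises as the expected reciprocal of the cluster size, as the clumping heuristic \cite{A89} predicts.

When $m$ is bounded, a positive fraction of the paths start at the bottom vertex or end at the top one. We then expose a bounded number of layers at each end. Given these, the number of paths is approximately Poisson, with mean close to $\mu_k\Lambda_m$.

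\section{Preliminaries}\label{s: prelim}
Let $L_i$ be the set of vertices with $i$ ones, and let $\zero\in L_0$ and $\one\in L_d$ be the bottom and top vertices. Edges and paths of $Q^d$ are \textit{open} if they are present in $Q^d_p$. A \textit{$k$-path} is an increasing path with $k$ edges. We write $(x)_a=x(x-1)\cdots(x-a+1)$, and logarithms are natural.

Throughout, $1\le k\le d$, $m=d-k$ and $\mu=\mu_k$. We let $X$ be the number of open $k$-paths, so that $\ell(Q^d_p)\ge k$ if and only if $X>0$. A $k$-path is specified by the sequence of $k$ coordinates that it changes and the values of the other $m$ coordinates. Hence $\E X=\mu$, and a uniformly random $k$-path starts in $L_i$ with probability $2^{-m}\binom mi$. Note also that
\begin{equation}\label{eq: ratio}
\mu_{j+1}/\mu_j=p(d-j)/2 .
\end{equation}
In asymptotic statements, $p$ and $k$ may depend on $d$, and $d$ may tend to infinity along a subsequence.

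We need two standard inequalities.

\begin{lemma}[Janson's inequality, see {\cite[Theorem 2.14]{JLR00}}]\label{l: janson}
Let $N$ be the number of open paths in a given family, and let $\overline\Delta$ be the sum of $\Prob(\gamma\cup\gamma'\text{ is open})$ over all ordered pairs of paths in the family that share an edge, including $\gamma=\gamma'$. Then $\Prob(N=0)\le\exp\big(-(\E N)^2/(2\overline\Delta)\big)$.
\end{lemma}

\begin{lemma}[Chen--Stein bound, {\cite[Theorem 1]{AGG89}}]\label{l: chen-stein}
Let $(I_i)$ be a finite family of indicator variables. For each $i$, let $B_i\ni i$ be a set of indices such that $I_i$ is independent of $(I_j)_{j\notin B_i}$. Then the total variation distance between the law of $\sum_iI_i$ and $\Po(\sum_i\E I_i)$ is at most $2(b_1+b_2)$, where
\[
b_1=\sum_i\sum_{j\in B_i}\E I_i\,\E I_j,\qquad b_2=\sum_i\sum_{j\in B_i\setminus\{i\}}\E[I_iI_j].
\]
\end{lemma}

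By the Kesten--Stigum theorem (see \cite{LPP95}), $\E W=1$ and $\Prob(W>0)=\zeta_e$. Consequently $\E\Lambda_m=1$ for all $m$, and $\E|\Lambda_m-1|\to0$ as $m\to\infty$. Next, $K(r)=\prod_{n\ge0}\frac{1-e^{-rq_n}}{rq_n}$, and since $q_n\le r^n$, the $n$-th factor lies in $[1-r^{n+1}/2,1]$. The product therefore converges uniformly on $(0,\frac12]$, and tends to $1$ as $r\to0$. So $\theta$ is continuous on $[0,\infty)$, at most $1$, and bounded away from $0$.

We also use the usual branching process approximation, in the following form.

\begin{lemma}\label{l: local}
Fix $n,R\in\mathbb N$ and $\rho>0$, and suppose that $p\to0$. Let $S$ be a set of $n$ vertices such that every vertex within distance $R$ of $S$ has $(\rho+o(1))/p$ neighbours in the layer above it. For $v\in S$ and $0\le a\le R$, count the open increasing paths of length $a$ that start at $v$ and contain no other vertex of $S$. These counts converge jointly in distribution to the sizes of generations $0,\dots,R$ in $n$ independent $\Po(\rho)$ Galton--Watson trees. The same holds with the directions reversed.
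\end{lemma}
\begin{proof}
Explore breadth-first to depth $R$, with the vertices of $S$ as the initially discovered roots. To process a vertex, reveal all its edges to the layer above; none of them has been revealed before. Fix $N$, and suppose that at most $N$ vertices have been discovered. The number of open edges to undiscovered vertices is then binomial, and within total variation distance $o(1)$ of $\Po(\rho)$. The probability that an open edge leads to a discovered vertex is at most $Np=o(1)$. So \whp, until $N$ vertices have been discovered, the revealed open edges form a forest which can be coupled to agree with the Galton--Watson forest. The first $R$ generations of the latter are almost surely finite, and we let $N\to\infty$.
\end{proof}

\subsection{Paths overlapping a given path}\label{s: overlap}
Our estimates are expressed through the sequence
\[
g_u\coloneqq p^u\,\frac{(m+u)!}{m!},\qquad 0\le u\le k,
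\]
which runs from $g_0=1$ to $g_k=\mu2^{-m}$. Let $c_0\coloneqq0.9^{1/200}$.

\begin{lemma}\label{l: parameters}
Suppose that $d$ is sufficiently large and $\mu\le d$.
\begin{enumerate}[(a)]
\item\label{p small} We have $pd\le3$ and $pm\le0.82$. If $k<\sqrt d$, then $pd\le e2^{-\sqrt d/2}$.
\item\label{g small} For $0\le u\le k$, we have $g_u\le c_0^u+\mu2^{-m}c_0^{k-u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{p small} The geometric mean of $m+1,\dots,d$ is at least $(d!)^{1/d}\ge d/e$. Thus $(pd/e)^k\le g_k\le d2^{-m}$. If $k<\sqrt d$, then $d2^{-m}\le2^{-d/2}$, and all the claims follow. Otherwise $d^{1/k}=1+o(1)$, so $pd\le(e+o(1))2^{-y}$, where $y=m/k$. We have $m/d=y/(1+y)$ and, by Cauchy--Schwarz,
\[
(1+y)2^y\ge(1+y)(1+y\log2)\ge y\big(1+\sqrt{\log2}\big)^2 .
\]
Hence $pm\le(e+o(1))\big(1+\sqrt{\log2}\big)^{-2}\le0.82$.

\ref{g small} The ratio $g_u/g_{u-1}=p(m+u)$ increases with $u$, so the sequence is log-convex. Let $u_0=\lceil d/100\rceil$. By \ref{p small}, the ratio is at most $0.9$ for $u\le u_0$, so $g_u\le0.9^u\le c_0^u$ in this range. Now let $u_0<u\le k$, and note that $g_{u_0}\le0.9^{u_0}\le c_0^{2d}$. If $g_k\le c_0^d$, then $g_u\le\max\{g_{u_0},g_k\}\le c_0^d\le c_0^u$. If $g_k>c_0^d$, then $g_{u_0}/g_k\le c_0^d$, and log-convexity gives
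\[
g_u\le g_k\,(g_{u_0}/g_k)^{(k-u)/(k-u_0)}\le g_k\,c_0^{k-u}.\qedhere
\]
\end{proof}

Fix a $k$-path $\gamma$. The \textit{weight} of a $k$-path $\gamma'$ is $p^{|E(\gamma')\setminus E(\gamma)|}$, which is the probability that $\gamma'$ is open given that $\gamma$ is open. For $h\ge0$, call an edge \textit{$h$-central} if it joins $L_x$ to $L_{x+1}$ for some $h\le x<d-h$. Let $N_h(\gamma)$ be the set of $k$-paths that share an $h$-central edge with $\gamma$. In particular, $N_0(\gamma)$ consists of all $k$-paths sharing an edge with $\gamma$.

Let $\gamma'\in N_0(\gamma)$. Its \textit{span} $\sigma$ is the subpath of $\gamma$ from the lowest to the highest common vertex of $\gamma$ and $\gamma'$. The parts of $\gamma'$ below and above these two vertices are its \textit{tails}. If $\sigma$ has length $k-u$, then the tails have total length $u$. Between two consecutive common vertices, $\gamma'$ follows either an edge of $\gamma$, or a \textit{bypass}: a path of length at least two with no inner vertex on $\gamma$. We say that $\gamma'$ is \textit{$R$-close} to $\gamma$ if it has no bypass and $u\le R$.

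\begin{lemma}\label{l: overlap}
There are absolute constants $C>0$ and $\kappa\in(0,1)$ such that the following holds for all sufficiently large $d$. Suppose that $\mu\le d$, let $\gamma$ be a $k$-path, and let $h,R\ge0$ be integers. Put
\[
\eta\coloneqq\frac{1+\mu}d+\begin{cases}\mu2^{-m}\kappa^h&\text{if $\gamma$ contains $\zero$ or $\one$,}\\0&\text{otherwise.}\end{cases}
\]
\begin{enumerate}[(a)]
\item\label{all} The total weight of $N_h(\gamma)$ is at most $Ce^{C\eta}$.
\item\label{far} The total weight of the paths in $N_h(\gamma)$ that are not $R$-close to $\gamma$ is at most $Ce^{C\eta}(\eta+\kappa^R)$.
\item\label{close} The total weight of the $R$-close paths other than $\gamma$ is at most $\sum_{u=1}^R(u+1)\big(p(m+u)\big)^u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\kappa=\sqrt{c_0}$, so that $\sum_{t\ge n}(t+1)c_0^t=O(\kappa^n)$. All implied constants in this proof are absolute. The weight of a path factorises over its tails and bypasses, each of which contributes $p$ to the power of its length. We treat the two kinds of factors separately.

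\medskip\noindent\textit{Tails.} Let $\sigma$ be a subpath of $\gamma$ of length $s=k-u\ge1$, going from $L_x$ to $L_{d-y}$. Then $x+y=m+u=d-s$. The total weight of the pairs of tails that can be attached to $\sigma$ is at most
\[
\tau(\sigma)\coloneqq p^u\sum_{a+b=u}(x)_a(y)_b=g_u\binom{m+u}x^{-1}\sum_{a=0}^u\binom m{x-a}.
\]
The last sum is at most $2^m$, and by Vandermonde's identity it is also at most $\binom{m+u}x$. Thus $\tau(\sigma)\le g_u\le(p(m+u))^u$. There are $u+1$ subpaths of length $k-u$, and \ref{close} follows. Using both bounds on the sum together with Lemma \ref{l: parameters}\ref{g small}, we also get
\begin{equation}\label{eq: tau}
\tau(\sigma)\le c_0^u+\mu c_0^s\min\Big\{2^{-m},\binom{d-s}x^{-1}\Big\}.
\end{equation}

We sum the second term of \eqref{eq: tau} over the subpaths $\sigma$ that contain an $h$-central edge. A subpath of $\gamma$ is determined by $s$ and $x$. Since $\sum_{x=1}^{n-1}\binom nx^{-1}\le4/n$, the subpaths with $x,y\ge1$ contribute at most
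\[
\sum_{s=1}^{d-2}\frac{4\mu c_0^s}{d-s}=O(\mu/d).
\]
A subpath with $x=0$ or $y=0$ exists only if $\gamma$ contains $\zero$ or $\one$, and it has $s>h$ because it contains an $h$-central edge. Such subpaths contribute at most $2\mu2^{-m}\sum_{s>h}c_0^s$. Altogether, the second term sums to $O(\eta)$.

Let $T$ be the sum of $\tau(\sigma)$ over the subpaths containing an $h$-central edge, and let $T_{>R}$ be the part of this sum with $u>R$. Adding the first term of \eqref{eq: tau}, we obtain
\begin{equation}\label{eq: T}
T=O(1+\eta),\qquad T_{>R}=O(\kappa^R+\eta).
\end{equation}

\noindent\textit{Bypasses.} A bypass of a path in $N_h(\gamma)$ lies entirely above or entirely below a shared $h$-central edge, so its length is at most $d-h$. There are $k-s+1$ pairs of vertices of $\gamma$ at distance $s$, and each is joined by $s!$ increasing paths. So the total weight of all possible bypasses is at most
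\[
\beta\coloneqq\sum_{s=2}^{\min\{k,d-h\}}(k-s+1)\,s!\,p^s .
\]
For $s\le d/100$ we have $s!p^s\le2p^2(0.03)^{s-2}$, so these terms sum to $O(dp^2)=O(1/d)$. For $s>d/100$ we use
\[
s!\,p^s=\binom{m+s}s^{-1}g_s\le c_0^s+\binom{m+s}s^{-1}\mu2^{-m}c_0^{k-s}.
\]
The first term contributes $O(1/d)$ to $\beta$. If $m\ge1$, then $\binom{m+s}s>d/100$, and the second term contributes $O(\mu/d)$. If $m=0$, then $\gamma$ contains $\zero$, and the second term contributes at most $\mu\sum_{t\ge h}(t+1)c_0^t=O(\mu\kappa^h)$, where $t=d-s$. In all cases, $\beta=O(\eta)$.

\medskip
A path in $N_h(\gamma)$ is determined by its span, its tails and its set of bypasses. The total weight of all possible sets of bypasses is at most $e^\beta$, and that of the non-empty ones is at most $e^\beta-1\le\beta e^\beta$. The weight in \ref{all} is therefore at most $e^\beta T$, and the weight in \ref{far} is at most $\beta e^\beta T+T_{>R}$. Both claims now follow from \eqref{eq: T}.
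\end{proof}

\section{Proof of Theorem \ref{th: concentration}}\label{s: concentration}
We first bound the lower tail.

\begin{lemma}\label{l: lower tail}
There is an absolute constant $c>0$ such that, for all sufficiently large $d$, all $p$ and all $1\le k\le d-2$,
\[
\Prob\big(\ell(Q^d_p)<k\big)\le\exp\big(-c\min\{\mu_k,d\}\big).
\]
\end{lemma}
\begin{proof}
The left side is non-increasing in $p$. If $\mu>d$, we may thus decrease $p$ until $\mu=d$, so we assume that $\mu\le d$. Let $N$ count the open $k$-paths that avoid both $\zero$ and $\one$. As $m\ge2$, we have $\E N=(1-2^{1-m})\mu\ge\mu/2$. For each such path, Lemma \ref{l: overlap}\ref{all} applies with $h=0$ and $\eta\le2$. Hence $\overline\Delta=O(\E N)$, and Lemma \ref{l: janson} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: concentration}]
By adjusting $C$, we may assume that $d$ is large and that $t\ge2$ is an integer. By \eqref{eq: ratio} and Lemma \ref{l: parameters}\ref{p small}, if $k\ge1$ and $\mu_k\le d$, then $\mu_{j+1}\le\mu_j/2$ for all $k\le j<d$.

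If $k^*+t+1\le d$, this applies with $k=k^*+1$, since $\mu_{k^*+1}<1$. We get
\[
\Prob\big(\ell(Q^d_p)>k^*+t\big)\le\mu_{k^*+t+1}\le2^{-t}.
\]
If $k^*+t+1>d$, this probability is zero.

For the other tail, let $k=k^*-t\le d-2$. We may assume that $k\ge1$. Either $\mu_k>d$, or $\mu_k\ge2^t\mu_{k^*}\ge2^t$. In both cases $\min\{\mu_k,d\}\ge t$, and Lemma \ref{l: lower tail} gives $\Prob\big(\ell(Q^d_p)<k^*-t\big)\le e^{-ct}$.
\end{proof}

\section{Proof of Theorem \ref{th: main}}\label{s: main}
We find the limit law of $X$ when $\mu$ is bounded. There are two regimes, according to whether or not $\mu2^{-m}\to0$.

\subsection{A compound Poisson limit}\label{s: compound}
We start with the limiting cluster size. Fix $0\le\rho\le\frac12$. For $t\ge0$, let $(Z^{(t)}_a)_{a\ge0}$ and $(\widetilde Z^{(t)}_a)_{a\ge0}$ be the generation sizes of $\Po(\rho)$ Galton--Watson trees, all independent. Define
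\begin{equation}\label{eq: Y}
Y=Y(\rho)\coloneqq\sum_{t,t'\ge0}\ \sum_{\substack{a,b\ge0\\a+b=t+t'}}Z^{(t)}_a\widetilde Z^{(t')}_b .
\end{equation}
A term of this sum counts the ways to remove $t$ edges from the top of a long path and $t'$ edges from its bottom, and to attach tails of lengths $a$ and $b$ instead. We have $Y\ge1$, and $\E Y=\sum_{u\ge0}(u+1)^2\rho^u<\infty$.

\begin{lemma}\label{l: theta}
$\E[1/Y]=\theta(\rho)$.
\end{lemma}
\begin{proof}
If $\rho=0$, both sides equal $1$, so let $\rho>0$. Take two independent $\Po(\rho)$ trees $\mathcal T,\mathcal T'$, with heights $H,H'$. Let $S_n$ be the number of pairs $(v,v')\in\mathcal T\times\mathcal T'$ whose depths sum to $n$. We compute $\Prob(S_n>0)$ in two ways. First, since $q_i/\rho^i\to K(\rho)$,
\[
\Prob(S_n>0)=\Prob(H+H'\ge n)=q_n+\sum_{i=0}^{n-1}(q_i-q_{i+1})q_{n-i}=\big(\theta(\rho)+o(1)\big)\,n\rho^n
\]
as $n\to\infty$.

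Second, we use the spine decomposition (see \cite{LPP95}). Let $\mathcal T_i$ be the tree rooted at $v_0$ which consists of a path $v_0\dots v_i$ together with an independent copy of $\mathcal T$ rooted at each of its $i+1$ vertices. For every non-negative function $F$ of a rooted tree with a marked vertex,
\[
\E\sum_{v\in\mathcal T\text{ of depth }i}F(\mathcal T,v)=\rho^i\,\E F(\mathcal T_i,v_i).
\]
This follows by induction on $i$ from the identity $\E[Nf(N)]=\rho\,\E f(N+1)$ for $N\sim\Po(\rho)$. Write the indicator of $\{S_n>0\}$ as the sum of $1/S_n$ over the pairs counted by $S_n$, and apply the decomposition to both trees. This gives
\[
\Prob(S_n>0)=\rho^n\sum_{i+j=n}\E[1/Y_{i,j}],
\]
where $Y_{i,j}$ is the value of $S_{i+j}$ for independent trees $\mathcal T_i$ and $\mathcal T'_j$. Generation $a$ of the copy rooted at $v_{i-t}$ lies at depth $i-t+a$, and similarly in the second tree. So $Y_{i,j}$ is distributed as the sum \eqref{eq: Y} restricted to $t\le i$ and $t'\le j$. Hence $\E[1/Y_{i,j}]\to\E[1/Y]$ as $\min\{i,j\}\to\infty$, and $\Prob(S_n>0)=(\E[1/Y]+o(1))\,n\rho^n$. Comparing the two expressions proves the lemma.
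\end{proof}

\begin{proposition}\label{p: compound}
Suppose that $\mu=O(1)$, $\mu2^{-m}\to0$ and $pm/2\to\rho$. Then $\rho<\frac12$, and with $Y=Y(\rho)$, for every $z\in[0,1]$,
\[
\E z^X=\exp\Big(-\mu\,\E\frac{1-z^Y}Y\Big)+o(\mu).
\]
In particular, $\Prob(X>0)=1-e^{-\theta(\rho)\mu}+o(\mu)$.
\end{proposition}
\begin{proof}
Lemma \ref{l: parameters}\ref{p small} gives $\rho\le0.41$ and $p\le3/d$. Write $G=Q^d_p$, and let $\Gamma$ be a uniformly random $k$-path, independent of $G$. Let $\varphi(z)=\E z^X$ and $\psi(z)=\E z^{Y-1}$. We will show that, for every fixed $z\in(0,1)$,
\begin{equation}\label{eq: ode}
\varepsilon(z)\coloneqq\frac{\varphi'(z)}\mu-\varphi(z)\psi(z)\to0 .
\end{equation}

\noindent\textit{Step 1: planting a path.} Conditioned on a $k$-path $\gamma$ being open, $G$ is distributed as $G\cup\gamma$. Summing over $\gamma$,
\[
\varphi'(z)=\E\big[Xz^{X-1}\big]=\mu\,\E z^{X(G\cup\Gamma)-1}.
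\]
Fix $R$, and let $Y_R(G,\gamma)\ge1$ be the number of $k$-paths in $G\cup\gamma$ that are $R$-close to $\gamma$. We have $X(G\cup\Gamma)=X+Y_R(G,\Gamma)$, unless
\begin{enumerate}[(i)]
\item some path of $N_0(\Gamma)$ lies in $G$; or
\item some path of $N_0(\Gamma)$ that is not $R$-close to $\Gamma$ lies in $G\cup\Gamma$.
\end{enumerate}
Apply Lemma \ref{l: overlap} with $h=0$; our assumptions give $\eta=o(1)$ for every $\gamma$. Each path of $N_0(\Gamma)$ has weight at least $p^{k-1}$, so by part \ref{all} of that lemma, (i) has probability $O(p)=o(1)$. By part \ref{far}, (ii) has probability $O(\kappa^R)+o(1)$. Therefore
\begin{equation}\label{eq: planted}
\frac{\varphi'(z)}\mu=\E\big[z^X\,V(G,\Gamma)\big]+O(\kappa^R)+o(1),\qquad\text{where }V(G,\gamma)\coloneqq z^{Y_R(G,\gamma)-1}.
\end{equation}

\noindent\textit{Step 2: decoupling.} Let $Y^{(R)}$ be the sum \eqref{eq: Y} restricted to $t+t'\le R$, and let $\psi_R=\E z^{Y^{(R)}-1}$. We claim that
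\begin{equation}\label{eq: quenched}
\E[V(G,\Gamma)\mid G]\to\psi_R\quad\text{in probability.}
\end{equation}
If $\rho=0$, then $\psi_R=1$, and Lemma \ref{l: overlap}\ref{close} shows that \whp\ $Y_R(G,\Gamma)=1$. This proves the claim in that case.

Now let $\rho>0$. By Lemma \ref{l: parameters}\ref{p small}, $m=\Omega(d)$ and $k\ge\sqrt d$. Call a $k$-path \textit{typical} if it starts in a layer $L_i$ with $|i-m/2|\le m^{2/3}$. By Chebyshev's inequality, $\Gamma$ is typical \whp.

Let $\gamma=\gamma_0\dots\gamma_k$ be typical. An $R$-close path consists of a subpath $\gamma_{t'}\dots\gamma_{k-t}$ with $t+t'\le R$, an upper tail of some length $a$ starting at $\gamma_{k-t}$, and a lower tail of length $t+t'-a$ ending at $\gamma_{t'}$. The only further condition is that the tails contain no other vertex of $\gamma$. Every vertex within distance $2R$ of $\gamma_k$ has $(1+o(1))m/2=(\rho+o(1))/p$ neighbours in the layer above. Likewise, every vertex within distance $2R$ of $\gamma_0$ has $(\rho+o(1))/p$ neighbours in the layer below. Apply Lemma \ref{l: local} upwards from $\{\gamma_{k-R},\dots,\gamma_k\}$ and downwards from $\{\gamma_0,\dots,\gamma_R\}$. The two families of counts depend on disjoint sets of edges, since $k>2R$. It follows that $Y_R(G,\gamma)$ converges in distribution to $Y^{(R)}$ along any sequence of typical paths. Thus $\E V(G,\gamma)\to\psi_R$, uniformly over typical $\gamma$.

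Let $\Gamma'$ be an independent copy of $\Gamma$. Given its layer, each endpoint of $\Gamma'$ is uniformly distributed in that layer. For a typical path both layers have size exponential in $d$, while a ball of radius $4R$ has polynomial size. So \whp\ both paths are typical, and each endpoint of $\Gamma'$ is at distance more than $4R$ from each endpoint of $\Gamma$. Now $V(G,\gamma)$ depends only on the edges inside the balls of radius $2R$ around the endpoints of $\gamma$. Given such a pair $(\Gamma,\Gamma')$, the variables $V(G,\Gamma)$ and $V(G,\Gamma')$ are therefore independent. Hence
\[
\E V(G,\Gamma)\to\psi_R\qquad\text{and}\qquad\E\big[V(G,\Gamma)V(G,\Gamma')\big]\to\psi_R^2 .
\]
These are the first two moments of $\E[V(G,\Gamma)\mid G]$, so \eqref{eq: quenched} holds.

Since $X$ is a function of $G$, \eqref{eq: planted} and \eqref{eq: quenched} give $\varphi'(z)/\mu=\varphi(z)\psi_R+O(\kappa^R)+o(1)$. As $R\to\infty$ we have $\psi_R\to\psi(z)$, and \eqref{eq: ode} follows.

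\medskip\noindent\textit{Step 3: integrating.} Let $\Psi(z)=\int_z^1\psi(x)\,dx=\E\frac{1-z^Y}Y\in[0,1]$. Then $(\varphi e^{\mu\Psi})'=\mu e^{\mu\Psi}\varepsilon$. We have $|\varepsilon|\le1$ and $\mu=O(1)$. Integrating from $z$ to $1$, and using \eqref{eq: ode} and bounded convergence, we get $1-\varphi(z)e^{\mu\Psi(z)}=o(\mu)$ for every $z\in[0,1]$. This is the first assertion. The second is the case $z=0$, by Lemma \ref{l: theta}.
\end{proof}

\subsection{A mixed Poisson limit}\label{s: mixed}
\begin{proposition}\label{p: mixed}
Suppose that $m$ is fixed and $\mu\to\lambda\in(0,\infty)$. Then $\E z^X\to\E e^{-(1-z)\lambda\Lambda_m}$ for every $z\in[0,1]$. That is, $X$ converges in distribution to a Poisson variable with random mean $\lambda\Lambda_m$.
\end{proposition}
\begin{proof}
By Stirling's formula, $pd\to e$. Fix $h>m$. Every $k$-path passes through both $L_h$ and $L_{d-h}$, so it has exactly $d-2h$ edges that are $h$-central. Let $\mathcal F$ be the $\sigma$-field generated by the states of the edges that are not $h$-central. Let $\mathcal P$ be the set of $k$-paths in which all such edges are open, and put
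\[
\nu\coloneqq\E[X\mid\mathcal F]=|\mathcal P|\,p^{d-2h}.
\]

\noindent\textit{Step 1: given $\mathcal F$, the law of $X$ is nearly Poisson.} Conditionally on $\mathcal F$, apply Lemma \ref{l: chen-stein} to the indicators of the events $\{\gamma\text{ is open}\}$ for $\gamma\in\mathcal P$, with $B_\gamma=N_h(\gamma)\cap\mathcal P$. Any two of these indicators are non-negatively correlated, so $b_1\le b_2+\nu p^{d-2h}$. The expectation of the last term is $\mu p^{d-2h}=o(1)$. Moreover,
\[
\E b_2=\sum_\gamma p^k\sum_{\gamma'\in N_h(\gamma)\setminus\{\gamma\}}p^{|E(\gamma')\setminus E(\gamma)|},
\]
where the outer sum is over all $k$-paths. We bound the inner sum by parts \ref{far} and \ref{close} of Lemma \ref{l: overlap}. Here $\eta\le\lambda\kappa^h+o(1)$, and for fixed $R$ the bound in part \ref{close} is $o(1)$. Letting $d\to\infty$ and then $R\to\infty$ gives $\limsup\E b_2\le C_\lambda\kappa^h$, where $C_\lambda$ depends only on $\lambda$. Consequently,
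\begin{equation}\label{eq: conditional poisson}
\limsup_{d\to\infty}\big|\E z^X-\E e^{-(1-z)\nu}\big|\le4C_\lambda\kappa^h .
\end{equation}

\noindent\textit{Step 2: the limit of $\nu$.} For $0\le i,j\le m$, let $A_i$ be the number of open increasing paths from $L_i$ to $L_h$, and let $A'_j$ be the number of those from $L_{d-h}$ to $L_{d-j}$. The vectors $(A_i)$ and $(A'_j)$ are independent and have the same law.

Let $i+j=m$, and consider a pair of paths counted by $A_iA'_j$. It extends to $(d-2h)!$ members of $\mathcal P$ if the top of the first path lies coordinatewise below the bottom of the second, and to none otherwise. Hence
\[
\nu\le\widetilde\nu\coloneqq(d-2h)!\,p^{d-2h}\sum_{i+j=m}A_iA'_j .
\]
Among all such pairs of paths in $Q^d$, the proportion satisfying this condition is $\xi\coloneqq\binom{d-h}h\big/\binom dh=1-o(1)$. The expected number of open $k$-paths starting in $L_i$ is $\mu2^{-m}\binom mi$, and it also equals $\xi\,(d-2h)!\,p^{d-2h}\,\E A_i\,\E A'_j$. Therefore
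\begin{equation}\label{eq: nu}
\widetilde\nu=\frac\mu\xi\sum_{i+j=m}2^{-m}\binom mi\frac{A_i}{\E A_i}\cdot\frac{A'_j}{\E A'_j},\qquad\E|\widetilde\nu-\nu|=\frac\mu\xi-\mu=o(1).
\end{equation}

By Lemma \ref{l: local} with $S=\{\zero\}$, the variable $A_0$ converges in distribution to $Z_h$, the size of generation $h$ in a $\Po(e)$ tree. Also $\E A_0=(d)_hp^h\to e^h$.

For $i\ge1$ we have $\E A_i=\binom di(d-i)_{h-i}\,p^{h-i}\to\infty$. Fix an increasing path $P$ from $L_i$ to $L_h$. To specify another such path sharing an edge with $P$, choose the set of shared edges, in at most $2^h$ ways. Then choose the remaining edges one at a time, moving away from a shared edge, in at most $d$ ways each. As $pd\le3$, the expected number of these paths that are open, given that $P$ is open, is at most $6^h$. Thus $\operatorname{Var}A_i\le6^h\,\E A_i$, and $A_i/\E A_i\to1$ in probability.

By \eqref{eq: nu}, $\nu$ converges in distribution to $\lambda\Lambda_m^{(h)}$, where $\Lambda^{(h)}_m$ is defined like $\Lambda_m$, with $W$ and $W'$ replaced by independent copies of $Z_h/e^h$. As $h\to\infty$, $\Lambda_m^{(h)}$ converges in distribution to $\Lambda_m$. Together with \eqref{eq: conditional poisson}, this proves the proposition.
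\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{th: main}]
\ref{below} Let $\Phi\coloneqq1-\E\exp(-\theta(pm/2)\mu\Lambda_m)$. It suffices to show that every sequence of triples $(d,p,k)$, with $d\to\infty$ and $p\le e/d$, has a subsequence along which $\Prob(X>0)/\Phi\to1$. We may thus assume that $\mu\to\lambda\in[0,\infty]$, that $pm/2\to\rho$, and that $m$ either is constant or tends to infinity. There are four cases.

\smallskip\noindent\textit{Case 1: $\lambda=0$, or $\lambda<\infty$ and $m\to\infty$.} Proposition \ref{p: compound} gives $\Prob(X>0)=1-e^{-\theta(\rho)\mu}+o(\mu)$. The same estimate holds for $\Phi$. Indeed, if $m\to\infty$, this follows from $\E|\Lambda_m-1|\to0$ and the continuity of $\theta$. If $m$ is constant and $\mu\to0$, then $\Phi/\mu\to\theta(\rho)$ by dominated convergence, since $\E\Lambda_m=1$. As $1-e^{-\theta(\rho)\mu}=\Theta(\mu)$, the ratio tends to $1$.

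\smallskip\noindent\textit{Case 2: $0<\lambda<\infty$ and $m$ is constant.} Here $\theta(pm/2)\to1$. By Proposition \ref{p: mixed}, both $\Prob(X>0)$ and $\Phi$ tend to $1-\E e^{-\lambda\Lambda_m}>0$.

\smallskip\noindent\textit{Case 3: $\lambda=\infty$ and $m\ge2$.} Lemma \ref{l: lower tail} gives $\Prob(X>0)\to1$. Also $\Phi\to1$, because $\Lambda_m\ge\frac12$ and $\theta$ is bounded away from zero.

\smallskip\noindent\textit{Case 4: $\lambda=\infty$ and $m\in\{0,1\}$.} Define
\[
\chi_0(\alpha)=\zeta_\alpha^2,\qquad\chi_1(\alpha)=1-(1-\zeta_\alpha)^2 .
\]
Then $\Phi\to\Prob(\Lambda_m>0)=\chi_m(e)>0$. For any constant $\lambda'>0$, we may decrease $p$ until $\mu=\lambda'$, and Proposition \ref{p: mixed} gives $\liminf\Prob(X>0)\ge1-\E e^{-\lambda'\Lambda_m}$. This tends to $\chi_m(e)$ as $\lambda'\to\infty$. For any constant $\alpha>e$, we may increase $p$ to $\alpha/d$, and Theorem \ref{th: known} gives $\limsup\Prob(X>0)\le\chi_m(\alpha)$. This tends to $\chi_m(e)$ as $\alpha\downarrow e$. Hence $\Prob(X>0)\to\chi_m(e)$.

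\medskip
\ref{above} Put $\chi_2(\alpha)=1$. We need to show that $\Prob\big(\ell(Q^d_p)\ge d-m\big)=\chi_m(pd)+o(1)$ for $m=0,1,2$, uniformly over $p\ge e/d$. At $p=e/d$ we have $\mu_{d-2}\ge\mu_{d-1}\ge\mu_d\ge\sqrt{2\pi d}$, so the estimate holds there by Cases 3 and 4. It holds at $p=\alpha/d$, for every constant $\alpha>e$, by Theorem \ref{th: known}. The probability is non-decreasing in $p$, while $\chi_m$ is continuous and non-decreasing on $[e,\infty)$ and tends to $1$ at infinity. The convergence is therefore uniform.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\ref{subcritical} Let $f(x)=x\log\frac\alpha e+(1-x)\log\frac2{1-x}$. Then $f'(x)=\log\frac{\alpha(1-x)}2$, so $f$ is strictly concave. Since $f(0)=\log2>0$ and $f(1)=\log\frac\alpha e<0$, the function $f$ has a unique zero $\delta\in(0,1)$. If $k-\delta d=O(1)$, then Stirling's formula gives
\[
\mu_k=(1+o(1))\sqrt{d/m}\;e^{df(k/d)}=(1+o(1))\,\frac{\rho^{\,k-\delta d}}{\sqrt{1-\delta}} .
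\]
For such $k$ we have $\mu_k=O(1)$, $m\to\infty$ and $pm/2\to\rho$. Proposition \ref{p: compound} then gives $\rho<\frac12$ and the stated formula. The formula extends uniformly to all $k$, because both sides are monotone in $k$, and its main term tends to $0$ and $1$ as $k-\delta d$ tends to $-\infty$ and $\infty$. The estimate for $\mu_k$ and \eqref{eq: ratio} also give $k^*=\delta d+O(1)$, so the claim on the mean follows from Theorem \ref{th: concentration}.

\ref{window} By Stirling's formula, $\mu_{d-m}\to\lambda$, and Proposition \ref{p: mixed} gives the limit. If $m\ge1$, then \eqref{eq: ratio} gives $\mu_{d-m+1}\to0$ and $\mu_{d-m-1}\to\infty$. The last claim follows from Markov's inequality and Lemma \ref{l: lower tail}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS82} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Largest random component of a $k$-cube. \textit{Combinatorica}, 2:1--7, 1982.
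\bibitem{A89} D.~Aldous. \textit{Probability Approximations via the Poisson Clumping Heuristic}. Springer, 1989.
\bibitem{ADEK24} M.~Anastos, S.~Diskin, D.~Elboim, and M.~Krivelevich. Climbing up a random subgraph of the hypercube. \textit{Electron. Commun. Probab.}, 29, paper no.~70, 2024. arXiv:2311.16631.
\bibitem{AGG89} R.~Arratia, L.~Goldstein, and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \textit{Ann. Probab.}, 17:9--25, 1989.
\bibitem{BCL92} A.~D. Barbour, L.~H.~Y. Chen, and W.-L. Loh. Compound Poisson approximation for nonnegative random variables via Stein's method. \textit{Ann. Probab.}, 20:1843--1866, 1992.
\bibitem{BBS16} J.~Berestycki, \'E.~Brunet, and Z.~Shi. The number of accessible paths in the hypercube. \textit{Bernoulli}, 22:653--680, 2016.
\bibitem{BKL92} B.~Bollob\'as, Y.~Kohayakawa, and T.~\L uczak. The evolution of random subgraphs of the cube. \textit{Random Structures Algorithms}, 3:55--90, 1992.
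\bibitem{B77} Yu.~D. Burtin. The probability of connectedness of a random subgraph of an $n$-dimensional cube. \textit{Problemy Pereda\v ci Informacii}, 13:90--95, 1977.
\bibitem{EGP25} A.~Eide, M.~G\"osgens, and P.~Pra\l at. Direct paths in the temporal hypercube. arXiv:2509.18931, 2025.
\bibitem{FP93} J.~A. Fill and R.~Pemantle. Percolation, first-passage percolation and covering times for Richardson's model on the $n$-cube. \textit{Ann. Appl. Probab.}, 3:593--629, 1993.
\bibitem{JLR00} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \textit{Random Graphs}. Wiley-Interscience, 2000.
\bibitem{KSS20} N.~Kistler, A.~Schertzer, and M.~A. Schmidt. Oriented first passage percolation in the mean field limit, 2. The extremal process. \textit{Ann. Appl. Probab.}, 30:788--811, 2020.
\bibitem{LPP95} R.~Lyons, R.~Pemantle, and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \textit{Ann. Probab.}, 23:1125--1138, 1995.
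\bibitem{P13} R.~G. Pinsky. Detecting tampering in a random hypercube. \textit{Electron. J. Probab.}, 18, paper no.~28, 2013.
\end{thebibliography}
\end{document}
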